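\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lim}{\operatorname{\overline{Lim}}}
\newcommand{\mL}{m_{\mathrm{LRO}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Critical coupling of a lattice NJL model]{The critical coupling for spontaneous mass generation in a lattice Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
{\bf Abstract:}
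We consider the Hamiltonian Nambu--Jona-Lasinio model of staggered fermions in $\nu$ dimensions, with hopping amplitude $\kappa$ and four-fermion coupling $g$. Goto and Koma proved that its discrete chiral symmetry is broken at strong coupling. We show that in high dimensions the transition takes place, asymptotically, on the line $\nu g=t\coth(\beta t/2)$, where $t=\sqrt{2\nu}\,|\kappa|$. Above the line there is long-range order, and the order parameter and the generated mass converge to the solution of the gap equation. Below it, the order parameter is exactly zero at non-zero temperatures, and at most $\nu^{-\nu/10}$ at zero temperature. We also give an explicit criterion in every dimension. It yields ground-state order for $g\ge 3.5|\kappa|$ if $\nu=2$, and order at low temperatures for $g\ge 2|\kappa|$ if $\nu=3$. The proofs combine the infrared bound with a correlation inequality for the fermion propagator, which we derive from a Lee--Yang property.
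\bigskip

\section{Introduction}

In the theory of Nambu and Jona-Lasinio \cite{NJL}, massless fermions acquire a mass through a four-fermion interaction. The mass is computed from a self-consistency condition, the gap equation, which has a non-trivial solution only when the coupling exceeds a critical value. The theory thus predicts where the chiral symmetry is broken, where it is not, and how large the mass is.

Rigorous results on the lattice have mostly been obtained far from the critical value. Salmhofer and Seiler \cite{SS} proved chiral symmetry breaking for staggered fermions \cite{Susskind} at infinite gauge coupling. Goto and Koma \cite{GK} studied staggered fermions with a nearest-neighbor interaction in the Hamiltonian formalism. They established reflection positivity, and deduced long-range order for large $g/|\kappa|$, at low temperatures for $\nu\ge3$ and in the ground states for $\nu\ge2$. They later extended the method to other models \cite{GK2,GK3}. For two-dimensional Euclidean Gross--Neveu models with many flavors, Fabbri and Goller \cite{FG} recently proved long-range order and compared it with the mean-field value.

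The model of \cite{GK} is also familiar in condensed matter physics, as the spinless $t$--$V$ model with flux $\pi$ per plaquette. At strong coupling, the charge order of such models is accessible to contour methods \cite{LM,DFF}. At very weak coupling, Dirac fermions can be treated by the renormalization group, as was done for the honeycomb Hubbard model in \cite{GM}. Neither approach comes near the transition, which simulations place at $g/|\kappa|\approx1.3$ for $\nu=2$ \cite{LJY}. On the other hand, diagrammatic arguments suggest that the Hartree approximation of a nearest-neighbor interaction becomes exact in high dimensions \cite{MH}.

In this paper, we locate the transition of the model of \cite{GK} in high dimensions. At every non-zero temperature we prove that, outside a window which shrinks to the critical coupling of the gap equation as $\nu\to\infty$, the symmetry is broken on one side and unbroken on the other. In the ground states, long-range order holds as soon as
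\[
g\ge (1+C\nu^{-1/4})\sqrt{2/\nu}\,|\kappa|,
\]
and at any fixed fraction of $\sqrt{2/\nu}\,|\kappa|$ the order parameter is superexponentially small in $\nu$. The number of fermion species per site remains one throughout. The criterion for order is explicit, and is also effective in the physical dimensions $\nu=2,3$.

For the ordered side we use the Gaussian domination bound of \cite{GK}, the nearest-neighbor sum rule of Kennedy, Lieb and Shastry \cite{KLS} (see also \cite{KK}), and the idea of Biskup and Chayes \cite{BC} that an infrared bound controls the error of mean-field theory. These tools cannot show that an order parameter is zero, since they leave an additive error. The main new ingredient is a decoupling inequality whose error is proportional to the order parameter itself. It comes from a Lee--Yang property. For partition functions, this property was recently proved by Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}, in a class of fermion models which contains the present one. We extend it to a positivity property of the propagator. The use of Lee--Yang properties to derive correlation inequalities goes back to Newman \cite{Newman}.

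Sec.~\ref{Results} contains the model and the statements. In Sec.~\ref{IR} we derive the infrared bound in the form that we need. Long-range order in a fixed dimension is proved in Sec.~\ref{LRO}, and the gap equation is derived in Sec.~\ref{Gap}. The decoupling inequality is proved in Sec.~\ref{LY}, and applied to the symmetric phase in Sec.~\ref{Absence}. Appendix~\ref{App} collects elementary facts about the hopping matrix.

\section{Models and Results}
\label{Results}

Let $\Lambda:=\{-L+1,\dots,L\}^\nu$ with $L\ge3$ and $\nu\ge2$. We regard $\Lambda$ as a torus, and write $V:=|\Lambda|$. The operators $\psi(x)$, $\psi^\dagger(x)$, $x\in\Lambda$, obey the canonical anticommutation relations. We set
\[
\rho(x):=\psi^\dagger(x)\psi(x)-\frac12,\qquad
\varepsilon(x):=(-1)^{x^{(1)}+\dots+x^{(\nu)}},\qquad
O:=\sum_{x\in\Lambda}\varepsilon(x)\rho(x).
\]
The Hamiltonian of \cite{GK} is
\begin{equation}
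\label{Ham}
H(m):=H_K+mO+g\sum_{x\in\Lambda}\sum_{\mu=1}^\nu\rho(x)\rho(x+e_\mu),
\end{equation}
with the hopping term
\begin{align*}
H_K&:=i\kappa\sum_{x\in\Lambda}\sum_{\mu=1}^\nu(-1)^{\theta_\mu(x)}
[\psi^\dagger(x)\psi(x+e_\mu)-\psi^\dagger(x+e_\mu)\psi(x)]\\
&=:\sum_{x,y}K_{xy}\psi^\dagger(x)\psi(y).
\end{align*}
Here $\kappa\in\mathbb R\setminus\{0\}$, $g>0$, $e_\mu$ is the $\mu$-th unit vector, and
$\theta_\mu(x):=x^{(1)}+\dots+x^{(\mu-1)}+\delta_{x^{(\mu)},L}$.
The particle-hole transformation $\psi(x)\to\psi^\dagger(x)$ preserves $H(0)$ and changes the sign of the mass operator $O$. This is the symmetry whose breaking we study. Its interpretation as a discrete chiral symmetry is discussed in \cite{GK}.

We measure the hopping and the interaction by
\begin{equation}
t:=\sqrt{2\nu}\,|\kappa|,\qquad J:=\nu g .
\end{equation}
The matrix $K$ anticommutes with $\Gamma:=\operatorname{diag}(\varepsilon(x))$. The eigenvalues of $|K|$ are
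\begin{equation}
\label{disp}
\cE_k:=2|\kappa|\Bigl(\sum_{\mu=1}^\nu\sin^2k^{(\mu)}\Bigr)^{1/2}>0,\qquad
k^{(\mu)}\in\frac{\pi}{2L}(2\mathbb Z+1)\cap(-\pi,\pi),
\end{equation}
and they satisfy (see Appendix~\ref{App})
\begin{equation}
\label{conc}
\frac1V\sum_k\cE_k^2=t^2,\qquad \frac1V\sum_k|\cE_k-t|\le\frac{t}{\sqrt{2\nu}}.
\end{equation}

Let $\langle\cdots\rangle_{\beta,m}$ be the Gibbs state of $H(m)$. For $\beta=\infty$ this means the limit $\beta\to\infty$ at fixed $\Lambda$. We abbreviate
\[
\Lim:=\limsup_{m\searrow0}\ \limsup_{L\to\infty}.
\]
The long-range order parameter and the spontaneous staggered magnetization are
\[
\mL:=\liminf_{L\to\infty}\frac1V\sqrt{\langle O^2\rangle_{\beta,0}},\qquad
m_s:=\Lim\frac1V\langle -O\rangle_{\beta,m}.
\]
The free energy per site converges as $L\to\infty$ and is concave in $m$, so lower limits would give the same $m_s$. The Koma--Tasaki theorem \cite{KT} states that, for $0<\beta\le\infty$,
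\begin{equation}
\label{KTineq}
\mL\le\limsup_{L\to\infty}\frac1V\sqrt{\langle O^2\rangle_{\beta,0}}\le m_s .
\end{equation}

Our first result holds in every dimension. With $\gamma_p:=\nu^{-1}\sum_\mu\cos p^{(\mu)}$ and $a_+:=\max\{a,0\}$, let
\[
I_\nu:=\int_{[-\pi,\pi]^\nu}\frac{dp}{(2\pi)^\nu}\,(\gamma_p)_+\sqrt{\frac{1+\gamma_p}{1-\gamma_p}},\qquad
W_\nu:=\int_{[-\pi,\pi]^\nu}\frac{dp}{(2\pi)^\nu}\,\frac{|\gamma_p|}{1-\gamma_p}.
\]
The first integral is finite for $\nu\ge2$, and the second for $\nu\ge3$.

\begin{theorem}
\label{thm.LRO}
Let $\nu\ge2$ and $J>t$, and put
\[
\Delta:=\Bigl(1-\frac tJ\Bigr)^2-I_\nu\sqrt{\frac{2t}{J}}.
\]
Then $4\mL^2\ge\Delta$ for $\beta=\infty$. If $\nu\ge3$, then for every $\beta$,
\[
4\mL^2\ge\Delta-\frac{4\log2+2W_\nu}{\beta J}.
\]
\end{theorem}

The quantity $\Delta$ increases with $g/|\kappa|$. The known numerical values $I_2\approx0.65$ and $I_3\approx0.35$ \cite{KLS} give $\Delta>0$ for
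\[
g\ge3.5\,|\kappa|\quad(\nu=2),\qquad\qquad g\ge2\,|\kappa|\quad(\nu=3).
\]

Next we fix $t$ and $\beta$, and let $\nu$ grow. By (\ref{conc}), $\cE_k$ concentrates at $t$. The gap equation for a mass $M\neq0$ therefore takes the form $E=J\tanh(\beta E/2)$ with $E=\sqrt{t^2+M^2}$. Let $E_*$ be the largest solution of $E=J\tanh(\beta E/2)$, and define
\begin{equation}
M_*:=\sqrt{(E_*^2-t^2)_+},\qquad J_*:=t\coth(\beta t/2).
\end{equation}
For $\beta=\infty$ we understand $E_*=J$ and $J_*=t$. In all cases $M_*>0$ if and only if $J>J_*$. Our main theorem identifies $J_*$ as the critical coupling.

\begin{theorem}
\label{thm.critical}
Fix $t>0$ and $0<\beta\le\infty$. There is a constant $C$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For all sufficiently large $\nu$,
\[
m_s\ge\mL>0\quad\text{for all } J\ge J_*+C\nu^{-1/4}.
\]
\item[(b)] If $\beta<\infty$, then for all sufficiently large $\nu$,
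\[
m_s=\mL=0\quad\text{for all } 0<J\le J_*-C\nu^{-1/10}.
\]
\item[(c)] If $\beta=\infty$ and $J<J_*$ is fixed, then $\mL\le m_s\le\nu^{-\nu/10}$ for all sufficiently large $\nu$.
\end{enumerate}
\end{theorem}

The last theorem gives the size of the order parameter, and shows that $M_*$ appears as a mass in the propagator. For $u\in\mathbb C^\Lambda$, let
\[
\psi[u]:=\sum_x\overline{u(x)}\psi(x),\qquad \psi^\dagger[u]:=\sum_xu(x)\psi^\dagger(x).
\]
Let $|i\rangle$ be an orthonormal eigenbasis of $H(m)$, with energies $E_i$ and Gibbs weights $p_i$. The spectral function of a unit vector $u$ is the probability measure
\[
\mu_u:=\sum_{i,j}(p_i+p_j)\,|\langle i|\psi[u]|j\rangle|^2\,\delta_{E_j-E_i}.
\]

\begin{theorem}
\label{thm.gap}
Fix $t>0$ and $0<\beta\le\infty$. As $\nu\to\infty$,
\begin{equation}
\label{limit}
\mL^2=\Bigl(\frac{M_*}{2J}\Bigr)^2+\mathcal O(\nu^{-1/4}),\qquad
m_s^2=\Bigl(\frac{M_*}{2J}\Bigr)^2+\mathcal O(\nu^{-1/4}),
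\end{equation}
uniformly for $J$ in compact subsets of $(0,\infty)$. Moreover, for every $J>0$,
\begin{equation}
\label{spectral}
\lim_{\nu\to\infty}\ \Lim\ \sup_u\int(\omega-E_u)^2\,d\mu_u(\omega)=0 .
\end{equation}
Here $u$ runs over the unit eigenvectors of the massive Dirac matrix $K+M_*\Gamma$, and $E_u=\pm\sqrt{\cE_k^2+M_*^2}$ is the eigenvalue of $u$.
\end{theorem}

\begin{remark}
We relate these statements to those of \cite{GK}, and indicate what is left open.
\begin{enumerate}
\item The criterion obtained in \cite{GK} at zero temperature is that $\sqrt{|\kappa|/g}$ times the average of $(1-\gamma_p)^{-1/2}$ be less than $1/4$. By Jensen's inequality, it requires $g>16|\kappa|$ in every dimension. Our threshold is asymptotic to $\sqrt{2/\nu}\,|\kappa|$.
\item At non-zero temperatures, Theorem~\ref{thm.critical} is asymptotically sharp. At zero temperature we expect that $m_s=0$ in part (c), but we prove only the stated bound. We do not determine the critical coupling in any fixed dimension.
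\item The estimate (\ref{spectral}) is uniform in the momentum, and so it covers the neighborhoods of the Dirac points. It does not exclude a small spectral weight at low energies. Thus it does not settle the question of a true mass gap, which was raised in \cite{GK}.
\item The proof of part (b) also gives $m_s=0$ whenever $\beta\nu g<1/4$, for all $\kappa$ and all $\nu\ge2$.
\end{enumerate}
\end{remark}

\section{Gaussian Domination and Infrared Bound}
\label{IR}

From now on we write $\langle\cdots\rangle=\langle\cdots\rangle_{\beta,m}$. Finite-volume inequalities are proved for $\beta<\infty$, and are extended to the ground states by letting $\beta\to\infty$ before $L\to\infty$.

We introduce commuting Ising variables and their averages over nearest neighbors,
\[
\sigma(x):=-2\varepsilon(x)\rho(x),\qquad \bar\sigma(x):=\frac1{2\nu}\sum_{y\sim x}\sigma(y).
\]
Then $\sigma(x)^2=1$ and
\begin{equation}
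\label{Hspin}
H(m)=H_K-\frac m2\sum_x\sigma(x)-\frac J4\sum_x\sigma(x)\bar\sigma(x).
\end{equation}
The equation of motion is
\begin{equation}
\label{eom}
[H(m),\psi(x)]=-\sum_yK_{xy}\psi(y)-\varepsilon(x)\Phi(x)\psi(x),\qquad \Phi(x):=m+J\bar\sigma(x).
\end{equation}
We shall work with the four expectation values
\[
s:=\langle\sigma(x)\rangle,\quad
c:=\langle\sigma(x)\sigma(x+e_\mu)\rangle,\quad
b:=\langle\bar\sigma(x)^2\rangle,\quad
q:=\frac4{V^2}\langle O^2\rangle .
\]
They do not depend on $x$ or $\mu$, by Appendix~\ref{App}. Note that $s=-2\langle O\rangle/V$, $s^2\le q$ and $c=\langle\sigma(x)\bar\sigma(x)\rangle\le\sqrt b$.

Reflection positivity enters only through the following result, which is \cite[Proposition~3.1]{GK} written in the variables $\sigma(x)$.

\begin{proposition}[Gaussian domination \cite{GK}]
\label{GD}
For real functions $h^{(\mu)}$ on $\Lambda$, put $A_h:=\sum_{x,\mu}h^{(\mu)}(x)[\sigma(x)-\sigma(x+e_\mu)]$ and $\|h\|^2:=\sum_{x,\mu}|h^{(\mu)}(x)|^2$. Then, for all real $m$,
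\[
\tr\exp\Bigl[-\beta\Bigl(H(m)-\frac g2A_h+\frac g2\|h\|^2\Bigr)\Bigr]\le\tr\exp[-\beta H(m)].
\]
\end{proposition}

For $0\le\tau\le\beta$, we define the two-time function and the Duhamel function by
\[
\langle A;B\rangle_\tau:=\frac{\tr\bigl(e^{-(\beta-\tau)H(m)}Ae^{-\tau H(m)}B\bigr)}{\tr e^{-\beta H(m)}},\qquad
(A,B):=\frac1\beta\int_0^\beta\langle A;B\rangle_\tau\,d\tau.
\]
We use the Falk--Bruch inequality \cite{FB,DLS} in the form
\begin{equation}
\label{FBineq}
\frac12\langle A^\dagger A+AA^\dagger\rangle\le(A^\dagger,A)+\frac12\sqrt{\beta(A^\dagger,A)\,\langle[A^\dagger,[H(m),A]]\rangle}.
\end{equation}
For $p$ in the dual lattice, let $\tilde\sigma_p:=V^{-1/2}\sum_xe^{ip\cdot x}\sigma(x)$ and $S_p:=\langle\tilde\sigma_p^\dagger\tilde\sigma_p\rangle$.

\begin{lemma}
\label{lem.IR}
For all $m$ and all $p\ne0$,
\begin{equation}
\label{IRbound}
S_p\le B_p:=\frac{2}{\beta J(1-\gamma_p)}+\sqrt{\frac{2t}{J}}\sqrt{\frac{1+\gamma_p}{1-\gamma_p}}.
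\end{equation}
\end{lemma}

\begin{proof}
Expanding Proposition~\ref{GD} to second order in $h$ gives $\beta(A_h^\dagger,A_h)\le4\|h\|^2/g$. This extends to complex $h$ by separating real and imaginary parts. For $h^{(\mu)}(x)=V^{-1/2}(e^{ip\cdot x}-e^{ip\cdot(x+e_\mu)})$ we have $A_h=2\nu(1-\gamma_p)\tilde\sigma_p$ and $\|h\|^2=2\nu(1-\gamma_p)$. Hence
\[
\beta(\tilde\sigma_p^\dagger,\tilde\sigma_p)\le\frac{2}{J(1-\gamma_p)}.
\]
For $A=\sum_xa(x)\rho(x)$, a direct computation gives
\[
[A^\dagger,[H(m),A]]=-\sum_{x,y}|a(x)-a(y)|^2K_{xy}\psi^\dagger(x)\psi(y).
\]
For $A=\tilde\sigma_p$ one has $|a(x)-a(x+e_\mu)|^2=8(1+\cos p^{(\mu)})/V$. All directions contribute equally to $\langle H_K\rangle$, and $-H_K\le\frac12\tr|K|\le tV/2$ by (\ref{conc}). Therefore, for every $p$,
\begin{equation}
\label{double}
\langle[\tilde\sigma_p^\dagger,[H(m),\tilde\sigma_p]]\rangle=-\frac{8(1+\gamma_p)}{V}\langle H_K\rangle\le4t(1+\gamma_p).
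\end{equation}
It remains to insert these bounds into (\ref{FBineq}).
\end{proof}

By the Plancherel theorem,
\begin{equation}
\label{sumrules}
c=q+\frac1V\sum_{p\ne0}\gamma_pS_p,\qquad b=q+\frac1V\sum_{p\ne0}\gamma_p^2S_p .
\end{equation}
Consequently,
\begin{equation}
\label{close}
|c-q|\le\delta_\Lambda,\qquad |b-q|\le\delta_\Lambda,\qquad \delta_\Lambda:=\frac1V\sum_{p\ne0}|\gamma_p|B_p .
\end{equation}
The two terms of $B_p$ have singularities of order $|p|^{-2}$ and $|p|^{-1}$. Their Riemann sums thus converge for $\nu\ge3$ and $\nu\ge2$, respectively. Since $\sqrt{(1+\gamma)/(1-\gamma)}\le(1-\gamma)^{-1}$, we obtain
\begin{equation}
\label{delta}
\limsup_{L\to\infty}\delta_\Lambda\le\Bigl(\frac2{\beta J}+\sqrt{\frac{2t}J}\Bigr)W_\nu,\qquad I_\nu\le W_\nu=\mathcal O(\nu^{-1/2}).
\end{equation}
The last estimate follows from the Cauchy--Schwarz inequality. Indeed, the average of $\gamma_p^2$ is $1/(2\nu)$. The average of $(1-\gamma_p)^{-2}$ is finite for $\nu=5$, and is not larger for $\nu>5$. To see this, write $\gamma_p$ as an average over sets of five coordinates and use Jensen's inequality.

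\section{Long-range order in a fixed dimension}
\label{LRO}

We prove Theorem~\ref{thm.LRO}. Let $m=0$. In view of (\ref{sumrules}), we need a lower bound on $c$, which we obtain from a trial state.

In a gauge-invariant quasi-free state $\omega$, Wick's theorem gives, for $x\sim y$,
\begin{equation}
\label{Wick}
\omega(\sigma(x)\sigma(y))=\omega(\sigma(x))\,\omega(\sigma(y))+4|\omega(\psi^\dagger(x)\psi(y))|^2 .
\end{equation}
Let $\bar t:=V^{-1}\tr|K|\le t$, and define $\alpha\in(0,\pi/2)$ by $\cos\alpha=\bar t/J$. Since $\Gamma$ anticommutes with $\operatorname{sgn}K$, the matrix
\[
\tfrac12(1+\cos\alpha\,\operatorname{sgn}K+\sin\alpha\,\Gamma)
\]
is an orthogonal projection. We take it as the two-point function $\omega(\psi(x)\psi^\dagger(y))$. Then $\omega(H_K)=-\frac12V\bar t\cos\alpha$ and $\omega(\sigma(x))=\sin\alpha$. By (\ref{Hspin}) and (\ref{Wick}),
\[
\frac1V\omega(H(0))\le-\frac{\bar t}2\cos\alpha-\frac J4\sin^2\alpha=-\frac J4-\frac{\bar t^{\,2}}{4J}.
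\]
The entropy per site lies between $0$ and $\log2$. The Gibbs variational principle therefore yields
\[
-\frac{\bar t}2-\frac J4c\le\frac1V\langle H(0)\rangle\le-\frac J4-\frac{\bar t^{\,2}}{4J}+\frac{\log2}{\beta}.
\]
As $\bar t\le t<J$, it follows that $c\ge(1-t/J)^2-4\log2/(\beta J)$. Now (\ref{sumrules}) and (\ref{IRbound}) give
\[
q\ge\Bigl(1-\frac tJ\Bigr)^2-\frac{4\log2}{\beta J}-\frac1V\sum_{p\ne0}(\gamma_p)_+B_p .
\]
Letting $L\to\infty$ proves the assertion for $\nu\ge3$. Letting first $\beta\to\infty$ and then $L\to\infty$ proves the assertion on the ground states. \qed

\section{The gap equation in high dimensions}
\label{Gap}

In this section we prove Theorem~\ref{thm.gap}. We fix $t$ and $\beta\le\infty$, and restrict $J$ to a compact interval in $(0,\infty)$. Constants $C$ may depend on these data, but not on $\nu$, which is taken large.

Let $F_\Lambda(J,m):=-(\beta V)^{-1}\log\tr e^{-\beta H(m)}$. This function is concave in $J$, and Lipschitz continuous in $m$ with constant $1/2$. Since $(K+M\Gamma)^2=K^2+M^2$, the free fermions have
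\[
F_\Lambda(0,M)=\frac1V\sum_kf\Bigl(\sqrt{\cE_k^2+M^2}\Bigr),\qquad f(E):=-\frac1\beta\log\Bigl(2\cosh\frac{\beta E}2\Bigr),
\]
with $f(E)=-E/2$ for $\beta=\infty$. The mean-field free energy is
\[
F_*(J):=\min_{M\in\mathbb R}\Bigl\{f\bigl(\sqrt{t^2+M^2}\bigr)+\frac{M^2}{4J}\Bigr\}.
\]
As a function of $E=\sqrt{t^2+M^2}\ge t$, the expression in braces has the derivative $\frac12[E/J-\tanh(\beta E/2)]$. So the minimizers are $\pm M_*$, and
\begin{equation}
\label{Fprime}
F_*'(J)=-s_*^2/4,\qquad s_*:=M_*/J .
\end{equation}
For $J\ge J_*$, $E_*$ is the inverse of the function $E\coth(\beta E/2)$, whose derivative on $[t,\infty)$ lies in $(0,1]$. Hence $s_*^2$ is locally Lipschitz in $J$, and
\begin{equation}
\label{sstar}
s_*^2\ge2t(J-J_*)/J^2\qquad\text{for } J\ge J_* .
\end{equation}

\begin{lemma}
\label{lem.MF}
We have $\displaystyle\limsup_{L\to\infty}|F_\Lambda(J,m)-F_*(J)|\le C\nu^{-1/2}+|m|/2$.
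\end{lemma}

\begin{proof}
It suffices to estimate $F_\Lambda(J,0)$. Let $\widetilde F_\Lambda:=\min_M\{F_\Lambda(0,M)+M^2/(4J)\}$. By (\ref{conc}), $|\widetilde F_\Lambda-F_*(J)|\le t/\sqrt{8\nu}$.

For the upper bound, we use the Gibbs state of $H_K+MO$ as a trial state. If $s_0$ is the expectation of $\sigma(x)$ in this state, (\ref{Wick}) gives
\[
F_\Lambda(J,0)\le F_\Lambda(0,M)+\frac M2s_0-\frac J4s_0^2\le F_\Lambda(0,M)+\frac{M^2}{4J}.
\]
Thus $F_\Lambda(J,0)\le\widetilde F_\Lambda$.

For the lower bound, we use the Gibbs state of $H(m)$ as a trial state for $H_K+(m+Js)O$. This gives $F_\Lambda(0,m+Js)\le F_\Lambda(J,m)-Js^2/2+Jc/4$. With (\ref{close}), we get for every $m$
\begin{equation}
\label{lower}
F_\Lambda(J,0)\ge\widetilde F_\Lambda-|m|-\frac J4\bigl(\delta_\Lambda+q-s^2\bigr).
\end{equation}
As in the approximating Hamiltonian method \cite{Bog}, we choose $m$ so that the fluctuation $q-s^2$ is small. For $A:=\tilde\sigma_0-\sqrt Vs$ we have $\langle A^2\rangle=V(q-s^2)$ and $\beta(A,A)=2\,\partial s/\partial m$. Since $s=0$ at $m=0$ and $s\le1$, there is an $m\in(0,V^{-1/2})$ with $\partial s/\partial m\le V^{1/2}$. At this $m$, (\ref{FBineq}) and (\ref{double}) give
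\[
q-s^2\le2\beta^{-1}V^{-1/2}+2\sqrt t\,V^{-3/4}.
\]
We insert this and $|m|\le V^{-1/2}$ into (\ref{lower}). The resulting inequality persists as $\beta\to\infty$, and (\ref{delta}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gap}]
By (\ref{Hspin}) and concavity, for $0<\alpha<J$,
\begin{equation}
\label{concave}
\frac{F_\Lambda(J-\alpha,m)-F_\Lambda(J,m)}{\alpha}\le\frac c4\le\frac{F_\Lambda(J,m)-F_\Lambda(J+\alpha,m)}{\alpha}.
\end{equation}
We take $\alpha=\nu^{-1/4}$, and use Lemma~\ref{lem.MF}, (\ref{Fprime}), (\ref{close}) and (\ref{delta}). This shows that
\begin{equation}
\label{cqb}
\Lim\bigl(|c-s_*^2|+|q-s_*^2|+|b-s_*^2|\bigr)\le C\nu^{-1/4},
\end{equation}
and that the same bound holds for the upper limit $L\to\infty$ at $m=0$. Together with (\ref{KTineq}) and $s^2\le q$, we obtain
\[
s_*^2-C\nu^{-1/4}\le4\mL^2\le4m_s^2\le s_*^2+C\nu^{-1/4},
\]
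which is (\ref{limit}).

To prove (\ref{spectral}), put $Y_x:=\Phi(x)-M_*$ and $d:=\langle Y_x^2\rangle$. Then $d=J^2(b-2ss_*+s_*^2)+\mathcal O(m)$. By (\ref{cqb}) and (\ref{limit}), $\Lim d\to0$ as $\nu\to\infty$. From (\ref{eom}),
\[
[H(m),\psi[u]]+E_u\psi[u]=-\Xi,\qquad \Xi:=\sum_x\overline{u(x)}\,\varepsilon(x)Y_x\psi(x),
\]
so that $\int(\omega-E_u)^2d\mu_u=\langle\{\Xi,\Xi^\dagger\}\rangle$. The anticommutation relations give
\[
\{Y_x\psi(x),Y_y\psi^\dagger(y)\}=
\begin{cases}
Y_x^2 & \text{for } x=y;\\
-g[\varepsilon(x)Y_x+\varepsilon(y)Y_y]\psi(x)\psi^\dagger(y) & \text{for } x\sim y;\\
0 & \text{otherwise}.
\end{cases}
\]
Since $\sum_x\sum_{y\sim x}|u(x)||u(y)|\le2\nu$, we conclude that $\langle\{\Xi,\Xi^\dagger\}\rangle\le d+4J\sqrt d$, uniformly in $u$.
\end{proof}

We record one more consequence. The function $F_*$ is constant on $(0,J_*]$, and the second inequality in (\ref{concave}) holds for every $\alpha>0$. Taking $\alpha=J_*-J$ and using (\ref{close}), we find
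\begin{equation}
\label{bsmall}
\Lim b\le\frac{C\nu^{-1/2}}{J_*-J}\qquad\text{for } J<J_* .
\end{equation}

\section{Lee--Yang Property and a Decoupling Inequality}
\label{LY}

In the Hartree approximation, one replaces $\bar\sigma(x)$ by $s$ in (\ref{eom}). Proposition~\ref{prop.dec} below bounds the error of this replacement. Throughout the section, $m>0$ and $0<\tau<\beta<\infty$.

We shall use the elementary bound
\begin{equation}
\label{CS}
|\langle A;B\rangle_\tau|\le\|B\|\,\max\{\langle A^\dagger A\rangle,\langle AA^\dagger\rangle\}^{1/2}.
\end{equation}
It follows from the Cauchy--Schwarz inequality in an eigenbasis of $H(m)$, together with $p_i^{1-r}p_j^r\le(1-r)p_i+rp_j$ for $r=\tau/\beta$. We also note that
\begin{equation}
\label{conj}
\overline{\langle A;B\rangle_\tau}=\langle A^\dagger;B^\dagger\rangle_{\beta-\tau}.
\end{equation}

Fix two sites $x\sim y$, and let $Y$ be a function of $\sigma(y)$. For $v=(a,u)$ and $v'=(a',u')$ in $\mathbb C\oplus\mathbb C^\Lambda$, we define the sesquilinear form
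\begin{equation}
\label{form}
\begin{split}
\cN_Y(v,v'):={}&\tfrac12\bar aa'\langle Y\sigma(x);1\rangle_\tau
+\tfrac12\bigl\langle Y;[\psi[u],\psi^\dagger[\Gamma u']]\bigr\rangle_\tau\\
&+\bar a\,\langle Y\psi(x);\psi^\dagger[\Gamma u']\rangle_\tau
-a'\varepsilon(x)\langle Y\psi^\dagger(x);\psi[u]\rangle_\tau .
\end{split}
\end{equation}
Since $\sigma(x)=\varepsilon(x)[\psi(x),\psi^\dagger(x)]$, this is the time-ordered propagator multiplied by $\Gamma$, with $Y$ inserted. It is tested at the site $x$ at time $\tau$, and on the whole lattice at time $0$.

\begin{lemma}
\label{lem.LY}
Let $Y=e^{i\vartheta\sigma(y)}$ with $\vartheta\in\mathbb R$. Then $\re\bigl[\cN_Y(v,v)\overline{\langle Y\rangle}\bigr]\ge0$ for all $v$.
\end{lemma}

\begin{proof}
We first consider free fermions in complex fields. Let $\tau_j:=\tau/n$ for $1\le j\le n$, and $\tau_j:=(\beta-\tau)/n$ for $n<j\le2n$. With complex variables $z_{w,j}$, $w\in\Lambda$, put
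\[
T_j:=\prod_{w\in\Lambda}z_{w,j}^{(1-\sigma(w))/2}\,e^{-\tau_jH_K},\qquad
\hat A:=T_n\cdots T_1,\qquad \hat B:=T_{2n}\cdots T_{n+1}.
\]
Let $\cZ:=\tr(\hat B\hat A)$. Let $\cQ$ be the expression obtained from $\cN_1(v,v)$ by replacing each $\langle X;X'\rangle_\tau$ with $\tr(\hat BX\hat AX')$. Both $\cZ$ and $\cQ$ are polynomials of degree at most one in each variable. We claim that
\begin{equation}
\label{claim}
\cZ\ne0\quad\text{and}\quad\re(\cQ/\cZ)\ge0\qquad\text{if all } |z_{w,j}|<1 .
\end{equation}

Suppose first that $0<|z_{w,j}|<1$ for all $w,j$. Then $T_j$ is a non-zero multiple of the second quantization of the matrix $\operatorname{diag}(z_{w,j}^{\varepsilon(w)})\,e^{-\tau_jK}$. Let $A$ and $B$ be the products of these matrices which correspond to $\hat A$ and $\hat B$. Thus $\psi(w)\hat A=\hat A\sum_{w'}A_{ww'}\psi(w')$, and similarly for $\hat B$. As in \cite{RMZT}, we use the indefinite form $\mathfrak q(\xi):=\xi^*\Gamma\xi$ on $\mathbb C^\Lambda$. The matrix $e^{-\tau_jK}$ preserves it, because $\Gamma K=-K\Gamma$, and the diagonal factor strictly decreases it. Hence
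\begin{equation}
\label{contract}
\mathfrak q(A\xi)<\mathfrak q(\xi),\qquad \mathfrak q(B\xi)<\mathfrak q(\xi)\qquad\text{for }\xi\ne0 .
\end{equation}
In particular, $-1$ is not an eigenvalue of $BA$. As $\cZ$ is a non-zero multiple of $\det(1+BA)$, it does not vanish.

To treat $\cQ$, write $\omega(X;X'):=\tr(\hat BX\hat AX')/\cZ$, $\Psi_0:=\psi^\dagger[\Gamma u]$ and $\Psi_\tau:=a\varepsilon(x)\psi^\dagger(x)$. We define four vectors in $\mathbb C^\Lambda$ by
\begin{align*}
\xi_0^-(w)&:=-\omega(1;\Psi_0\psi(w))-\omega(\Psi_\tau;\psi(w)),\\
\xi_0^+(w)&:=\omega(1;\psi(w)\Psi_0)-\omega(\Psi_\tau;\psi(w)),\\
\xi_\tau^-(w)&:=\omega(\psi(w);\Psi_0)-\omega(\Psi_\tau\psi(w);1),\\
\xi_\tau^+(w)&:=\omega(\psi(w);\Psi_0)+\omega(\psi(w)\Psi_\tau;1).
\end{align*}
Let $\one_x$ be the unit vector at $x$. The anticommutation relations and the cyclicity of the trace give
\[
\xi_0^+-\xi_0^-=\Gamma u,\qquad \xi_\tau^+-\xi_\tau^-=a\Gamma\one_x,\qquad
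\xi_\tau^-=A\xi_0^+,\qquad \xi_0^-=-B\xi_\tau^+ .
\]
By the definition of $\cQ$,
\[
2\cQ/\cZ=u^*(\xi_0^++\xi_0^-)+(a\one_x)^*(\xi_\tau^++\xi_\tau^-).
\]
We express $u$ and $a\one_x$ by the first two relations, and then use the last two. This yields
\[
2\re(\cQ/\cZ)=\mathfrak q(\xi_0^+)-\mathfrak q(B\xi_\tau^+)+\mathfrak q(\xi_\tau^+)-\mathfrak q(A\xi_0^+),
\]
which is non-negative by (\ref{contract}).

When all variables are zero, $\cZ$ is the product of the expectations of the $e^{-\tau_jH_K}$ in the vector with all $\sigma(w)=1$, and so it is positive. Hence $\cZ$ does not vanish identically when some of the variables are set to zero. Hurwitz's theorem now shows that $\cZ\ne0$ in the whole open polydisc, and (\ref{claim}) follows by continuity. Equivalently, for $\zeta=0$ and for $\re\zeta>0$, the polynomial $\cZ+\zeta\cQ$ has no zero in the open polydisc.

Next we add the interaction, replacing $T_j$ by
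\[
\exp\Bigl[\frac{\tau_jJ}4\sum_w\sigma(w)\bar\sigma(w)\Bigr]T_j .
\]
This multiplies each coefficient of $\cZ+\zeta\cQ$ by the corresponding coefficient of the fugacity polynomial of a ferromagnetic Ising model. By the Lee--Yang theorem \cite{LeeYang}, that polynomial has no zero in the open polydisc. The coefficientwise product of two such polynomials has the same property. Indeed, it is obtained from their product in separate variables by the Asano contractions \cite{Asano}
\[
a_0+a_1z+a_2z'+a_3zz'\ \longmapsto\ a_0+a_3z .
\]
If the left side has no zero for $|z|,|z'|<1$, then setting $z=z'$ shows that $a_0\ne0$ and $|a_3|\le|a_0|$, so the right side has no zero for $|z|<1$. Thus (\ref{claim}) also holds with the interaction.

Finally, we choose $z_{w,j}=e^{-\tau_jm}$, except that $z_{y,n}=e^{-\tau_nm-2i\vartheta}$. By the Lie--Trotter formula, $\hat A$ and $\hat B$ converge as $n\to\infty$ to non-zero multiples of $Ye^{-\tau H(m)}$ and $e^{-(\beta-\tau)H(m)}$. Since $Y$ commutes with $\psi(x)$ and $\psi^\dagger(x)$, the inequality $\re(\cQ\overline{\cZ})\ge0$ becomes the assertion.
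\end{proof}

For $0\le\tau\le\beta$, let $G(\tau)$ be the matrix with entries $\langle\psi(x);\psi^\dagger(w)\rangle_\tau$. We define the hermitian matrix
\[
R:=\tfrac12\bigl\{\Gamma,\,G(0)-\tfrac12\bigr\},\qquad\text{so that}\qquad \tr R=Vs/2 .
\]

\begin{proposition}[Decoupling inequality]
\label{prop.dec}
We have $R\ge0$ and $s\ge0$. Moreover, the quantity
\[
D_x(\tau,u):=\bigl\langle(\bar\sigma(x)-s)\psi(x);\psi^\dagger[u]\bigr\rangle_\tau
\]
satisfies, for all $x\in\Lambda$ and $u\in\mathbb C^\Lambda$,
\begin{equation}
\label{dec}
\bigl|D_x(\tau,u)+D_x(\beta-\tau,\varepsilon(x)\Gamma u)\bigr|
\le\sqrt2\,b^{1/4}\Bigl(s\|u\|+\sqrt{s\,u^*Ru}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $y\sim x$. For $Y=1$ and $Y=\sigma(y)$, decompose $\cN_Y=\cR_Y+i\mathcal I_Y$ into hermitian forms, and put $\mathcal D:=\mathcal I_{\sigma(y)}-s\,\mathcal I_1$. We apply Lemma~\ref{lem.LY} with $\tan\vartheta=r$. Since $e^{i\vartheta\sigma(y)}=\cos\vartheta\,(1+ir\sigma(y))$, it states that
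\[
\cR_1-r\,\mathcal D+r^2s\,\cR_{\sigma(y)}\ge0\qquad\text{for all } r\in\mathbb R .
\]
Hence the forms $\cR_1$ and $s\cR_{\sigma(y)}$ are non-negative, and
\[
\pm\mathcal D\le\mathcal P_r:=r^{-1}\cR_1+rs\cR_{\sigma(y)}\qquad\text{for } r>0 .
\]
This implies $|\mathcal D(v,v')|^2\le\mathcal P_r(v,v)\mathcal P_r(v',v')$. Taking the infimum over $r$, we obtain
\begin{equation}
\label{offdiag}
|\mathcal D(v,v')|\le\sqrt{\cR_1(v,v)\,s\cR_{\sigma(y)}(v',v')}+\sqrt{s\cR_{\sigma(y)}(v,v)\,\cR_1(v',v')}.
\end{equation}

Now let $v=(1,0)$ and $v'=(0,\Gamma u)$. From (\ref{form}),
\[
\cR_1(v,v)=s/2,\qquad \cR_{\sigma(y)}(v,v)=c/2\le\sqrt b/2,\qquad \cR_1(v',v')=u^*Ru .
\]
This proves $s\ge0$ and $R\ge0$. By (\ref{CS}),
\[
\frac1{2\nu}\sum_{y\sim x}\cR_{\sigma(y)}(v',v')
=\frac12\re\bigl\langle\bar\sigma(x);[\psi[\Gamma u],\psi^\dagger[u]]\bigr\rangle_\tau\le\sqrt b\,\|u\|^2 .
\]
By (\ref{conj}),
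\begin{align*}
2i\,\mathcal I_Y(v,v')&=\cN_Y(v,v')-\overline{\cN_Y(v',v)}\\
&=\langle Y\psi(x);\psi^\dagger[u]\rangle_\tau+\langle Y\psi(x);\psi^\dagger[\varepsilon(x)\Gamma u]\rangle_{\beta-\tau}.
\end{align*}
So the sum on the left side of (\ref{dec}) is the average of $2i\,\mathcal D(v,v')$ over $y\sim x$. We average (\ref{offdiag}) over $y$ and use the concavity of the square root. This gives (\ref{dec}).
\end{proof}

\section{Absence of symmetry breaking below the critical coupling}
\label{Absence}

We now integrate the equation of motion, and obtain an inequality which is linear in $s$. The modes with energy below a cutoff $\lambda\ge0$ are treated separately. Let
\[
n_\lambda:=\frac1V\#\{k:\cE_k<\lambda\},\qquad
\chi_\lambda:=\frac1V\sum_{k:\,\cE_k\ge\lambda}\frac{\tanh(\beta\cE_k/2)}{\cE_k},\qquad
\ell:=\min\Bigl\{\beta,\frac2\lambda\Bigr\}.
\]
In particular, $n_0=0$, and $\ell=\beta$ for $\lambda=0$.

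\begin{proposition}
\label{prop.linear}
For $m>0$, $\beta<\infty$ and $\lambda\ge0$,
\begin{equation}
\label{linear}
s\le n_\lambda+(m+Js)\bigl[\chi_\lambda+2\ell^2(m+J\sqrt b)\bigr]+3J\ell\,b^{1/4}s .
\end{equation}
\end{proposition}

\begin{proof}
Let $N(\tau)$ be the matrix with entries $\langle\Phi(x)\psi(x);\psi^\dagger(w)\rangle_\tau$. By (\ref{eom}), $G'=-KG-\Gamma N$, and the anticommutation relations give $G(0)+G(\beta)=1$. The solution is
\begin{equation}
\label{SD}
G(\tau)=G_0(\tau)-\int_0^\beta G_0(\tau-\tau')\,\Gamma N(\tau')\,d\tau' .
\end{equation}
Here $G_0(\tau):=e^{-\tau K}(1+e^{-\beta K})^{-1}$ for $0\le\tau\le\beta$, and $G_0(\tau):=-G_0(\tau+\beta)$ for $-\beta\le\tau<0$.

Let $P$ be the spectral projection of $|K|$ onto $[\lambda,\infty)$. It commutes with $K$ and $\Gamma$. Put $U_\tau:=PG_0(\tau)$. For $0\le\tau\le\beta$ we have
\[
\Gamma U_\tau\Gamma=U_{\beta-\tau},\qquad \|U_\tau\|\le\max\{e^{-\lambda\tau},e^{-\lambda(\beta-\tau)}\},\qquad\text{and so}\quad \int_0^\beta\|U_\tau\|\,d\tau\le\ell .
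\]
We split $s=\frac2V\tr[\Gamma(G(0)-\frac12)]$ by inserting $1=(1-P)+P$. The first part is at most $n_\lambda$, since $\|G(0)-\frac12\|\le\frac12$. In the second part we use (\ref{SD}) at $\tau=0$. The matrix $G_0(0)-\frac12=\frac12\tanh(\beta K/2)$ anticommutes with $\Gamma$, and does not contribute to the trace. Hence
\begin{equation}
\label{step1}
s\le n_\lambda+\Bigl|\frac2V\int_0^\beta\tr[U_\tau N(\tau)]\,d\tau\Bigr| .
\end{equation}
Writing $\Phi(x)=m+Js+J(\bar\sigma(x)-s)$, we have
\begin{equation}
\label{split}
\tr[U_\tau N(\tau)]=(m+Js)\tr[U_\tau G(\tau)]+J\sum_xD_x(\tau,U_\tau\one_x).
\end{equation}

Consider the first term. For any matrix $X$, (\ref{CS}) gives
\[
\frac1V|\tr[XN(\tau')]|\le\frac1V\sum_x\bigl|\langle\Phi(x)\psi(x);\psi^\dagger[X\one_x]\rangle_{\tau'}\bigr|\le\|X\|\,(m+J\sqrt b).
\]
Moreover, $2\int_0^\beta G_0(\tau)^2d\tau=K^{-1}\tanh(\beta K/2)$. We insert (\ref{SD}) and take $X=U_\tau U_{\tau-\tau'}\Gamma$. This yields
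\begin{equation}
\label{step2}
\Bigl|\frac2V\int_0^\beta\tr[U_\tau G(\tau)]\,d\tau-\chi_\lambda\Bigr|\le2\ell^2(m+J\sqrt b).
\end{equation}

For the second term of (\ref{split}), we symmetrize the integral under $\tau\to\beta-\tau$. Since $\varepsilon(x)\Gamma U_\tau\one_x=U_{\beta-\tau}\one_x$, Proposition~\ref{prop.dec} applies with $u=U_\tau\one_x$. The positivity of $R$ gives
\[
\frac1V\sum_x(U_\tau\one_x)^*R\,(U_\tau\one_x)=\frac1V\tr[RU_\tau^2]\le\frac s2\|U_\tau\|^2 .
\]
Therefore
\begin{equation}
\label{step3}
\Bigl|\frac2V\int_0^\beta\sum_xD_x(\tau,U_\tau\one_x)\,d\tau\Bigr|\le(\sqrt2+1)\,\ell\,b^{1/4}s .
\end{equation}
Combining (\ref{step1})--(\ref{step3}), we obtain (\ref{linear}).
\end{proof}

For $\lambda>0$, the inequality (\ref{linear}) extends to $\beta=\infty$. Taking $\Lim$, we arrive at
\begin{equation}
\label{final}
2m_s\le\limsup_{L\to\infty}n_\lambda+2\Theta\,m_s,
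\end{equation}
where
\[
\Theta:=J\limsup_{L\to\infty}\chi_\lambda+3\eta+2\eta^2,\qquad \eta:=J\ell\,(\Lim b)^{1/4}.
\]

\begin{proof}[Proof of Theorem~\ref{thm.critical}]
(a) Choose $J_1>J_*$ so that $(1-t/J_1)^2-4\log2/(\beta J_1)\ge1/2$. By Theorem~\ref{thm.LRO} and (\ref{delta}), $\mL>0$ for all $J\ge J_1$ when $\nu$ is large. For $J\in[J_*,J_1]$, the assertion follows from (\ref{limit}) and (\ref{sstar}).

(b) We take $\lambda=0$. By (\ref{final}) and (\ref{KTineq}), it suffices to show that $\Theta<1$. If $\beta J<1/4$, the bounds $\chi_0\le\beta/2$ and $b\le1$ give $\Theta<\frac18+\frac34+\frac18=1$, in every dimension.

Let $1/(4\beta)\le J<J_*$, and put $\alpha:=J_*-J$. The function $\tanh(\beta E/2)/E$ is Lipschitz continuous, so (\ref{conc}) gives $\chi_0\le1/J_*+C\nu^{-1/2}$. With (\ref{bsmall}) and $\eta\le\beta J_*$, we find
\[
\Theta\le1-\frac{\alpha}{J_*}+C\nu^{-1/2}+C\nu^{-1/8}\alpha^{-1/4}.
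\]
This is less than $1$ if $\alpha\ge C'\nu^{-1/10}$ with a sufficiently large constant $C'$.

(c) Here $\beta=\infty$ and $J<t$. We take $\lambda=rt$ with $r:=\nu^{-1/9}$. By (\ref{bsmall}), $\eta=\mathcal O(\nu^{1/9-1/8})$. For $\cE_k\ge\lambda$ we have $1/\cE_k\le1/t+|\cE_k-t|/(\lambda t)$, and so (\ref{conc}) gives
\[
\chi_\lambda\le\frac1t\Bigl(1+\frac1{r\sqrt{2\nu}}\Bigr).
\]
Hence $\limsup_{\nu\to\infty}\Theta\le J/t<1$.

It remains to estimate $n_\lambda$. The condition $\cE_k<rt$ means $\sum_\mu\sin^2k^{(\mu)}<\nu r^2/2$. By the exponential Chebyshev inequality, and $|\sin k|\ge2|k|/\pi$ for $|k|\le\pi/2$,
\[
\limsup_{L\to\infty}n_\lambda\le e^{\nu/2}\Bigl(\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-\sin^2k/r^2}dk\Bigr)^\nu\le\Bigl(\frac{\sqrt{e\pi}}2\,r\Bigr)^\nu .
\]
Now (\ref{final}) gives $m_s\le C(\frac32\nu^{-1/9})^\nu$, which is at most $\nu^{-\nu/10}$ for large $\nu$.
\end{proof}

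\appendix

\section{Spectrum and symmetries of the staggered fermions}
\label{App}

Let $\mathsf T_\mu$ be the shift by $e_\mu$ on $\mathbb C^\Lambda$ with the anti-periodic boundary condition. Let $\mathsf S_\mu$ be the multiplication by $(-1)^{x^{(1)}+\dots+x^{(\mu-1)}}$. Then
\[
K=\sum_{\mu=1}^\nu K_\mu,\qquad K_\mu:=i\kappa\,\mathsf S_\mu(\mathsf T_\mu-\mathsf T_\mu^{-1}).
\]
The shift $\mathsf T_{\mu'}$ anticommutes with $\mathsf S_\mu$ if $\mu'<\mu$, and commutes with it otherwise. So the $K_\mu$ anticommute with each other, and $K^2=-\kappa^2\sum_\mu(\mathsf T_\mu-\mathsf T_\mu^{-1})^2$. This gives (\ref{disp}).

If $k$ is chosen uniformly and $L\ge3$, the numbers $\sin^2k^{(\mu)}$ are independent, with mean $1/2$ and variance $1/8$. Thus $\cE_k^2$ has mean $t^2$ and variance $t^4/(2\nu)$. Since $|\cE_k-t|\le|\cE_k^2-t^2|/t$, we obtain (\ref{conc}).

All nearest-neighbor entries of $K$ have modulus $|\kappa|$. Their product is $-\kappa^4$ around every plaquette, and $-(i\kappa)^{2L}$ along every straight loop around the torus. These loops generate all cycles of the torus. Hence a translation, or a permutation of the coordinates, changes $K$ only by a gauge transformation $\psi(x)\to e^{i\varphi(x)}\psi(x)$, which leaves every $\rho(x)$ fixed.

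A permutation of the coordinates, combined with this gauge transformation, is therefore a symmetry of $H(m)$. It permutes the contributions of the $\nu$ directions to $H_K$. A translation by $e_\mu$ reverses the signs $\varepsilon(x)$. Combined with the gauge transformation and the particle-hole transformation, it is a symmetry of $H(m)$ which maps $\sigma(x)$ to $\sigma(x+e_\mu)$. These are the invariances used in Sec.~\ref{IR}. They hold for all $m$ and all $g\ge0$.

\end{document}
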